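\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\allowdisplaybreaks

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}

\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Sharp power weights in the Bessel setting]
{A short proof of the sharp power-weighted inequalities in the Bessel setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05 (primary), 42B20, 42B25 (secondary)}
\keywords{Bessel operator, heat kernel, power weight, maximal operator,
Riesz transform, square function}

\begin{abstract}
Betancor, Harboure, Nowak and Viviani determined the power weights for which the heat and
Poisson maximal operators, the Riesz transform and the heat square function of a Bessel
operator are of strong, weak or restricted weak type. We derive their four theorems, with
all endpoints, from a single lemma on the heat kernel. The argument also gives the sharp
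ranges for the Poisson square function.
\end{abstract}

\maketitle

\section{Introduction}

Muckenhoupt and Stein \cite{MS} began the harmonic analysis of the Bessel operator
$$
\Delta_\lambda=-\frac{d^2}{dx^2}-\frac{2\lambda}{x}\frac{d}{dx}
$$
on $\mathbb{R}_+=(0,\infty)$, which is the radial Laplacian in the possibly fractional
dimension $2\lambda+1$. For every $\lambda>-1/2$, Betancor, Harboure, Nowak and Viviani
\cite[Theorems 1--4]{BHNV} found the exact behavior of four associated operators with
respect to the measures $x^\delta dx$. These are the heat and Poisson maximal operators,
the Riesz transform and the heat square function. In their proof each operator has its own
kernel estimates, from above and from below. The tools include asymptotic expansions with
cancellations between terms, a hypergeometric formula for the Poisson kernel, and the local
Calder\'on--Zygmund theory of \cite{NS}.

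Our purpose is to prove the four theorems by one short argument. Each operator is a
dilation invariant seminorm, in the time variable, of the heat integral or of one of its
derivatives. All these seminorms are dominated by the norm of
$L^1(dt/t)\cap L^\infty$, so the heat kernel has to be examined only once, in that norm.
The main observation is that, off the diagonal, the kernel is \emph{continuous up to the
coordinate axes} in this norm. By homogeneity, continuity gives the off-diagonal upper
bounds. It also gives the asymptotics of the operators at $0$ and $\infty$, and sharpness
comes down to checking that the seminorm does not vanish on three elementary functions.
We take for granted only the power series and the leading asymptotics of the modified
Bessel function, and the unweighted theorems for the classical operators on the line.

Several ideas are borrowed. The separation into local and global parts goes back to
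\cite{MS}. From \cite{BHNV} we take the local comparison with the Gaussian kernel, the
global comparison with Hardy operators, and the use of concentrating test functions in
$L^1$. Limits at the axes also occur there, for the scalar Riesz kernel. The summation
over dyadic intervals is the usual device for power weights, as in Soria and Weiss
\cite{SW}. Lemma \ref{hardy} is well known, and its endpoint case is proved essentially as
in Langowski and Nowak \cite{LN}, who carried the method of \cite{BHNV} over to the exotic
range of the parameter.

Other approaches cover parts of the theorems. Andersen and Kerman \cite{AK} characterized
general weights for the Riesz transform. Hassell and Sikora \cite{HS} gave a short proof of
its boundedness for $\lambda>0$ and $\delta=2\lambda$, by writing it as a multiplicative
convolution. Betancor, Castro and Nowak \cite{BCN} and Castro and Szarek \cite{CS} treated
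many operators together through vector-valued kernels, and showed that they are
Calder\'on--Zygmund operators for the measure $x^{2\lambda}dx$. This gives sufficiency for
the Muckenhoupt weights of that measure, but neither necessity nor the larger range of the
Riesz transform. Restricted weak type bounds with general weights were recently obtained
by Wen and Wu \cite{WW} by means of sparse operators.

Section \ref{sec:prel} contains the statements. Section \ref{sec:gen} contains the kernel
lemma and a general proposition, which is applied to the individual operators in
Sections \ref{sec:heat}--\ref{sec:poisson}.

\section{Preliminaries and statement of results}\label{sec:prel}

Fix $\lambda>-1/2$ and put
$$
n=2\lambda+1>0,\qquad \nu=\lambda-1/2>-1,\qquad d\mu(x)=x^{n-1}dx .
$$
The heat integral of $\Delta_\lambda$ is $W_tf(x)=\int_0^\infty W_t(x,y)f(y)\,d\mu(y)$,
where (see \cite[p.\,395]{Wat})
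$$
W_t(x,y)=\frac{(xy)^{-\nu}}{2t}\,e^{-(x^2+y^2)/4t}\,I_\nu\Big(\frac{xy}{2t}\Big).
$$
The Poisson integral $P_tf(x)$ is obtained by applying to the function $t\mapsto W_tf(x)$
the subordination operator
$$
SF(t)=\int_0^\infty F\Big(\frac{t^2}{4\sigma}\Big)\frac{e^{-\sigma}d\sigma}{\sqrt{\pi\sigma}} .
$$
We consider the maximal operators and square functions
\begin{align*}
W_*f&=\sup_{t>0}|W_tf|, & g_W(f)&=\|t\partial_tW_tf\|_{L^2(dt/t)},\\
P_*f&=\sup_{t>0}|P_tf|, & g_P(f)&=\|t\partial_tP_tf\|_{L^2(dt/t)},
\end{align*}
and the Riesz transform
\begin{equation}\label{defR}
Rf(x)=\frac1{\sqrt\pi}\int_0^\infty\partial_xW_tf(x)\,\frac{dt}{\sqrt t}.
\end{equation}
We check in Section \ref{sec:riesz} that this improper integral exists almost everywhere,
and that on $C_c^\infty(\mathbb{R}_+)$ it agrees with the definition
$\frac{d}{dx}\Delta_\lambda^{-1/2}f$ of \cite{BHNV}. As usual, restricted weak type means
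the weak type inequality for characteristic functions.

\begin{teo}\label{t1}
Let $T$ be any of $W_*$, $P_*$, $g_W$, $g_P$. For $1\le p<\infty$ and
$\delta\in\mathbb{R}$, with respect to the measure $x^\delta dx$ on $\mathbb{R}_+$, the
operator $T$ is
\begin{itemize}
\item[(a)] of strong type $(p,p)$ exactly when $p>1$ and $-1<\delta<(2\lambda+1)p-1$;
\item[(b)] of weak type $(p,p)$ exactly when $-1<\delta<(2\lambda+1)p-1$ or
$\delta=2\lambda$;
\item[(c)] of restricted weak type $(p,p)$ exactly when $-1<\delta\le(2\lambda+1)p-1$.
\end{itemize}
The two maximal operators are also bounded on $L^\infty$.
\end{teo}

\begin{teo}\label{t2}
For $1\le p<\infty$ and $\delta\in\mathbb{R}$, with respect to the measure $x^\delta dx$ on
$\mathbb{R}_+$, the operator $R$ is
\begin{itemize}
\item[(a)] of strong type $(p,p)$ exactly when $p>1$ and $-1-p<\delta<(2\lambda+1)p-1$;
\item[(b)] of weak type $(p,p)$ exactly when $-1-p<\delta<(2\lambda+1)p-1$ or
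$\delta\in\{-2,2\lambda\}$;
\item[(c)] of restricted weak type $(p,p)$ exactly when
$-1-p\le\delta\le(2\lambda+1)p-1$.
\end{itemize}
\end{teo}

Apart from the case of $g_P$, these are Theorems 1--4 of \cite{BHNV}. For $g_P$, that paper
proves sufficiency and leaves necessity aside.

We use two sets of textbook facts. The first concerns $I_\nu$, see
\cite[\S\S 3.7, 7.23]{Wat}. Its power series gives, with $u=x^2/4t$ and $v=y^2/4t$,
\begin{equation}\label{series}
W_t(x,y)=t^{-n/2}w(u,v),\qquad w(u,v)=2^{1-n}e^{-u-v}E(uv),
\end{equation}
where
$$
E(\zeta)=\sum_{j\ge0}\frac{\zeta^j}{j!\,\Gamma(j+n/2)}=\zeta^{-\nu/2}I_\nu(2\sqrt\zeta).
$$
Hankel's asymptotic formula says that the holomorphic function
$\Phi(z)=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$ equals $1+O(1/|z|)$ as $z\to\infty$ in the sector
$|\arg z|\le\pi/4$. Cauchy's estimate on the disc of center $z$ and radius $z/2$ then gives
\begin{equation}\label{hankel}
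|\Phi(z)-1|+|z\Phi'(z)|\le C/z,\qquad z\ge1/8 .
\end{equation}
Since $E'$ is the function $E$ with $\nu+1$ in place of $\nu$, Hankel's formula also shows
that $E(\zeta)+E'(\zeta)\le C(1+\zeta)e^{2\sqrt\zeta}$ for $\zeta\ge0$.

The second set concerns the real line, with heat kernel
$G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.
\begin{itemize}
\item[(Cl)] The classical heat and Poisson maximal operators and square functions (defined
as above, with $G_t*f$ in place of $W_tf$) and the Hilbert transform are bounded on
$L^p(\mathbb{R})$, $1<p<\infty$, and of weak type $(1,1)$. The principal value defining the
Hilbert transform exists a.e.\ for $f\in L^p(\mathbb{R})$, $1\le p<\infty$.
\end{itemize}
See \cite[Chapters II--IV]{St70} and \cite[Chapter I, \S\S 5--6]{St93}.

The letters $C$ and $c$ denote positive constants, which may depend on $\lambda$, $p$,
$\delta$ and the operator under consideration.

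\section{Seminorms of the heat integral}\label{sec:gen}

Let $D$ be one of the operators
$$
\mathrm{Id},\qquad t\partial_t,\qquad \sqrt t\,\partial_x .
$$
Put $m=0$ in the first two cases and $m=1$ in the third. Let $B$ be the Banach space of
continuous functions on $\mathbb{R}_+$ with
$$
\|F\|=\sup_{t>0}|F(t)|+\int_0^\infty|F(t)|\,\frac{dt}{t}<\infty .
$$
This norm is invariant under dilations of $t$. We regard
$$
K(x,y)=\{DW_t(x,y)\}_{t>0},\qquad \mathcal K(x)=\{DG_t(x)\}_{t>0}
$$
as functions of $t$. For $r>0$ they satisfy
\begin{equation}\label{scale}
K(rx,ry)(r^2t)=r^{-n}K(x,y)(t),\qquad \mathcal K(rx)(r^2t)=r^{-1}\mathcal K(x)(t).
\end{equation}
Finally, let $J=[1,2)$ and $Q=[1/2,4]$.

\begin{lema}\label{kernel}
\leavevmode
\begin{itemize}
\item[(a)] The function $L(x,y)=x^{-m}K(x,y)$ extends to a continuous map from
$\{(x,y):x,y\ge0,\ x\ne y\}$ into $B$.
\item[(b)] For distinct $x,y\in Q$,
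$$
\|K(x,y)-(xy)^{-\lambda}\mathcal K(x-y)\|\le C|x-y|^{-1/2}.
$$
\end{itemize}
\end{lema}

\begin{proof}
(a) By \eqref{series}, $L(x,y)(t)=t^{-(n+m)/2}k(u,v)$, where in the three cases $k$ is
$$
w,\qquad -(n/2+u\partial_u+v\partial_v)w,\qquad \tfrac12\partial_uw .
$$
The function $k$ is continuous on $[0,\infty)^2$, and the bound for $E$ and $E'$ gives
\begin{equation}\label{kbound}
|k(u,v)|\le C(1+u+v)^4e^{-(\sqrt u-\sqrt v)^2}.
\end{equation}
Thus $L(x,y)(t)$ is jointly continuous, and it is bounded by $Ct^{-(n+m)/2}e^{-c/t}$ when
$(x,y)$ ranges over a compact set that misses the diagonal. This majorant belongs to $B$
and tends to zero at $0$ and at $\infty$. Continuity in $B$ follows.

(b) For $t\ge1$ the two terms are separately $O(t^{-n/2})$ and $O(t^{-1/2})$, so this range
contributes a bounded amount to the norm. For $t\le1$ write
$$
W_t(x,y)=b\,G_t(x-y),\qquad b=(xy)^{-\lambda}\Phi(xy/2t).
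$$
The difference to be estimated is
$$
\big(b-(xy)^{-\lambda}\big)DG_t(x-y)+(Db)\,G_t(x-y),
$$
without the last term if $D=\mathrm{Id}$. As $xy/2t\ge1/8$, the coefficients that occur are
$O(\sqrt t)$ by \eqref{hankel}. Also $G_t(r)+|DG_t(r)|\le Ct^{-1/2}e^{-r^2/8t}$. Hence the
difference is at most
$$
Ce^{-(x-y)^2/8t}\le Ct^{1/4}|x-y|^{-1/2}
$$
in absolute value, and $t^{1/4}$ is bounded and integrable against $dt/t$ on $(0,1]$.
\end{proof}

By (a) and \eqref{scale}, $\|L\|$ is continuous and homogeneous of degree $-n-m$. Therefore
\begin{equation}\label{far}
\|K(x,y)\|\le Cx^m\max(x,y)^{-n-m},\qquad y\notin(x/2,2x).
\end{equation}
Integrating $x^m\max(x,y)^{-n-m}$ against $|f|\,d\mu$ produces the Hardy type operator
$$
Hf(x)=\int_0^\infty\min(r^n,r^{-m})\,|f(rx)|\,\frac{dr}{r}.
$$
From now on $1\le p<\infty$, mapping properties on $\mathbb{R}_+$ refer to $x^\delta dx$,
and $\|\cdot\|_p$ is the norm of $L^p(x^\delta dx)$. We put
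$$
a=\frac{\delta+1}{p},\qquad\text{so that}\qquad x^\delta dx=x^{ap}\,\frac{dx}{x}.
$$
We call $a$ an \emph{endpoint} if $a\in\{-m,n\}$ and $a\ne0$.

\begin{lema}\label{hardy}
If $-m<a<n$, then $H$ is of strong type $(p,p)$. If $a$ is an endpoint, then $H$ is of
restricted weak type $(p,p)$, and of weak type when $p=1$.
\end{lema}

\begin{proof}
The first claim follows from Minkowski's inequality and $\|f(r\,\cdot)\|_p=r^{-a}\|f\|_p$.
At an endpoint,
$$
Hf(x)\le x^{-a}\int_0^\infty y^a|f(y)|\,\frac{dy}{y},
$$
and the set $\{x^{-a}>s\}$ has measure $s^{-p}/(|a|p)$. So it suffices to bound the
integral by $C\|f\|_p$. For $p=1$ it equals $\|f\|_1$. For $f=\chi_A$, the substitution
$\xi=y^{ap}$ maps $A$ onto a set $A'$ of Lebesgue measure $|a|p\|f\|_p^p$, and the integral
becomes $C\int_{A'}\xi^{1/p-1}d\xi\le C|A'|^{1/p}$.
\end{proof}

We work with functions $f$ for which $Hf$ is finite at one point, and hence at all points.
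By Lemma \ref{hardy}, this includes every function for which an inequality is asserted in
the next proposition. For such $f$, \eqref{kbound} shows that $W_tf(x)$ is defined and may
be differentiated under the integral sign.

Call $N\colon C(\mathbb{R}_+)\to[0,\infty]$ \emph{admissible} if it is a Borel measurable
seminorm (the value $\infty$ being allowed), is invariant under dilations of $t$, and
satisfies $N(F)\le C\|F\|$. In particular, $N$ is then continuous on $B$. Set
$$
Tf(x)=N\big(\{DW_tf(x)\}_{t>0}\big),\qquad
\mathcal Tf(x)=N\big(\{DG_t*f(x)\}_{t>0}\big).
$$

\begin{propo}\label{main}
Let $N$ be admissible, and assume that
\begin{itemize}
\item[(i)] $\mathcal T$ is bounded on $L^q(\mathbb{R})$, $1<q<\infty$, and of weak type
$(1,1)$ on $\mathbb{R}$;
\item[(ii)] $N$ does not vanish at any of $\mathcal K(1)$, $L(1,0)$, $L(0,1)$;
\item[(iii)] if $m=1$, then $N=|\ell|$ on $B$ for a dilation invariant linear functional
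$\ell$.
\end{itemize}
Then $T$ is
\begin{itemize}
\item[(a)] of strong type $(p,p)$ exactly when $p>1$ and $-m<a<n$;
\item[(b)] of weak type $(p,p)$ exactly when $-m<a<n$, or $a$ is an endpoint and $p=1$;
\item[(c)] of restricted weak type $(p,p)$ exactly when $-m<a<n$ or $a$ is an endpoint.
\end{itemize}
\end{propo}

For $m=0$ these are the ranges in Theorem \ref{t1}, and for $m=1$ those in
Theorem \ref{t2}. Indeed, the special values of $\delta$ in part (b) of each theorem give
the endpoints when $p=1$, and lie in the open range when $p>1$.

\subsection*{Proof of Proposition \ref{main}}
\emph{Sufficiency.} Let $x\in J$. Use Lemma \ref{kernel}(b) for $y\in Q$ and \eqref{far}
for $y\notin Q$. With $\phi(y)=y^\lambda f(y)\chi_Q(y)$, we obtain
\begin{equation}\label{key}
\big\|\{DW_tf(x)-x^{-\lambda}DG_t*\phi(x)\}_{t>0}\big\|
\le C\int_Q\frac{|f(y)|\,dy}{|x-y|^{1/2}}+CHf(x).
\end{equation}
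Thus $Tf\le C(Uf+Hf)$ on $J$, where $Uf$ is the sum of $\mathcal T\phi$ and the integral
in \eqref{key}. By (i) and Young's inequality, $U$ is bounded from $L^p(Q,dx)$ to
$L^p(J,dx)$ for $p>1$, and from $L^1(Q,dx)$ to $L^{1,\infty}(J,dx)$.

For $j\in\mathbb{Z}$ let $f_j(y)=f(2^jy)$, and define $Vf(2^jx)=Uf_j(x)$ for $x\in J$.
Both $H$ and, by \eqref{scale}, $T$ commute with dilations. Hence
$$
Tf\le C(Vf+Hf)\qquad\text{on }\mathbb{R}_+ .
$$
The intervals $2^jQ$ have bounded overlap, so for $p>1$ and every $\delta$
$$
\|Vf\|_p^p\le C\sum_j2^{j(\delta+1)}\int_J(Uf_j)^p\,dx
\le C\sum_j2^{j(\delta+1)}\int_Q|f_j|^p\,dx\le C\|f\|_p^p .
$$
The same computation, with $s\chi_{\{Vf>s\}}$ in place of $(Vf)^p$, shows that $V$ is of
weak type $(1,1)$ for every $\delta$. Lemma \ref{hardy} now gives all the positive
assertions.

\emph{Necessity.} Let $f\ge0$ be bounded, with compact support in $\mathbb{R}_+$. By
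\eqref{scale} and Lemma \ref{kernel}(a),
\begin{align}
\lim_{x\to\infty}x^nTf(x)
&=\lim_{x\to\infty}N\Big(\int L(1,y/x)f(y)\,d\mu(y)\Big)=N(L(1,0))\int f\,d\mu,
\label{liminfty}\\
\lim_{x\to0}x^{-m}Tf(x)&=N\Big(\int L(0,y)f(y)\,d\mu(y)\Big).\label{limzero}
\end{align}
The interval $[r,2r]$ has measure $cr^{ap}$, so the weak type inequality for $f$ implies
\begin{equation}\label{test}
r^a\inf_{[r,2r]}Tf\le C\|f\|_p,\qquad r>0 .
\end{equation}
Let $h_\varepsilon=\chi_{[1,1+\varepsilon]}/\mu([1,1+\varepsilon])$ for $0<\varepsilon<1$.
Three claims remain.

(A) \emph{Restricted weak type forces $-m\le a\le n$, and $a>0$ if $m=0$.}
Take $f=h_\varepsilon$. By (ii) and the continuity of $L(0,\cdot)$, both limits above are
positive if $\varepsilon$ is small. Letting $r\to\infty$ and $r\to0$ in \eqref{test} gives
$a\le n$ and $a\ge-m$. If $m=0$, then $Tf\ge c$ near the origin. So $x^\delta$ must be
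integrable there, which means $a>0$.

(B) \emph{Weak type at an endpoint forces $p=1$.}
If $a=n$, the limit \eqref{liminfty} is $c\int y^af(y)\,dy/y$. If $a=-m=-1$, the limit
\eqref{limzero} has this same form, because $\ell(L(0,y))=y^{-n-1}\ell(L(0,1))$ by (iii)
and \eqref{scale}. In either case \eqref{test} yields
$$
\int_0^\infty y^af(y)\,\frac{dy}{y}\le C\|f\|_p .
$$
For $f(y)=y^{-a}\chi_{[1,M]}(y)$ this reads $\log M\le C(\log M)^{1/p}$. Letting
$M\to\infty$ gives $p=1$.

(C) \emph{Strong type $(1,1)$ never holds.}
The norms $\|h_\varepsilon\|_1$ are bounded. For $1<x<2$, both parts of
Lemma \ref{kernel} and \eqref{scale} give
$$
\lim_{\varepsilon\to0}Th_\varepsilon(x)=N(K(x,1))
\ge\frac{x^{-\lambda}N(\mathcal K(1))}{x-1}-\frac{C}{(x-1)^{1/2}} .
$$
By (ii), the right side has integral $+\infty$ over $(1,2)$. Fatou's lemma shows that
$\|Th_\varepsilon\|_1\to\infty$.
\qed

\section{The heat maximal operator and square function}\label{sec:heat}

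Put $\gamma_d(t)=t^{-d/2}e^{-1/4t}$ for $d>0$. When $m=0$, formula \eqref{series} shows that
\begin{equation}\label{three}
\mathcal K(1)=c\,D\gamma_1,\qquad L(1,0)=L(0,1)=c'D\gamma_n,\qquad c,c'>0 .
\end{equation}

\subsection*{Proof of Theorem \ref{t1} for $W_*$ and $g_W$}
For $W_*$ take $D=\mathrm{Id}$ and $N(F)=\sup|F|$. For $g_W$ take $D=t\partial_t$ and
$N(F)=\|F\|_{L^2(dt/t)}$. Both seminorms are admissible. Condition (i) is part of (Cl),
and (ii) holds by \eqref{three}, since $\gamma_d$ is not constant. Hence
Proposition \ref{main} applies.

By \eqref{series}, $W_t(x,y)\,d\mu(y)=e^{-u-v}E(uv)v^{n/2-1}dv$. This positive measure has
mass $e^{-u}\sum_ju^j/j!=1$, so $W_*$ is bounded on $L^\infty$.
\qed

\section{The Riesz transform}\label{sec:riesz}

\subsection*{Proof of Theorem \ref{t2}}
Take $D=\sqrt t\,\partial_x$ and
$$
N(F)=\limsup_{\varepsilon\to0,\ M\to\infty}\frac1{\sqrt\pi}
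\Big|\int_\varepsilon^MF(t)\,\frac{dt}{t}\Big| .
$$
This seminorm is admissible, and (iii) holds with
$\ell(F)=\pi^{-1/2}\int_0^\infty F\,dt/t$.

Let $\phi\in L^q(\mathbb{R})$, $1\le q<\infty$. Then $|DG_t|*|\phi|=O(t^{-1/(2q)})$, which
is integrable against $dt/t$ at infinity, and
$$
\frac1{\sqrt\pi}\int_\varepsilon^\infty DG_t(r)\,\frac{dt}{t}
=-\frac{1-e^{-r^2/4\varepsilon}}{\pi r}.
$$
This kernel differs from $-(\pi r)^{-1}\chi_{\{|r|>\sqrt\varepsilon\}}$ by
$\varepsilon^{-1/2}\psi(r/\sqrt\varepsilon)$, where $\psi$ is odd and dominated by a
Gaussian. The convolution of this difference with $\phi$ tends to $0$ at the Lebesgue
points of $\phi$. Consequently
$$
\frac1{\sqrt\pi}\int_0^\infty DG_t*\phi(x)\,\frac{dt}{t}
=\frac1\pi\pv\int_{\mathbb{R}}\frac{\phi(y)}{y-x}\,dy\qquad\text{a.e.},
$$
and (i) follows from (Cl). By \eqref{key} and dilation, the integral \eqref{defR} also
exists a.e., and so $Tf=|Rf|$.

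As for (ii), the functions $\mathcal K(1)$ and $L(1,0)$ are negative multiples of
$\gamma_2$ and $\gamma_{n+1}$, so $\ell$ does not vanish on them. Moreover
$\partial_uw(0,v)=c\,e^{-v}(2v/n-1)$, whence
$$
\ell(L(0,1))=c\int_0^\infty v^{(n+1)/2}e^{-v}\Big(\frac{2v}{n}-1\Big)\frac{dv}{v}
=\frac cn\,\Gamma\Big(\frac{n+1}{2}\Big)>0 .
$$
Proposition \ref{main} applies.
\qed

\medskip

We now reconcile \eqref{defR} with the definition in \cite{BHNV}. There, for
$f\in C_c^\infty(\mathbb{R}_+)$, the Riesz transform is the derivative of
$$
\Delta_\lambda^{-1/2}f(x)=\frac1{\sqrt\pi}\int_0^\infty\big(W_tf(x)-\kappa_t\big)\frac{dt}{\sqrt t},
$$
where $\kappa_t=0$ if $\lambda>0$ and $\kappa_t=W_tf(0)$ if $\lambda\le0$. The integral
converges, since $W_tf(x)-\kappa_t$ is bounded and, by \eqref{series}, is $O(t^{-n/2})$ in
the first case and $O(t^{-n/2-1})$ in the second. For such $f$, the function $\phi$ in
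\eqref{key} satisfies $|\phi(x-r)-\phi(x)|\le C_f|r|$ for $x\in J$ and $r\in\mathbb{R}$.
Since $\partial_xG_t$ has integral zero, $|\partial_xG_t*\phi|\le C_f\min(1,1/t)$ on $J$.
By \eqref{key} and dilation, $\int_0^\infty|\partial_xW_tf(x)|\,t^{-1/2}dt$ is then locally
bounded in $x$. Fubini's theorem shows that $\Delta_\lambda^{-1/2}f$ is a primitive of
$Rf$, so the two definitions agree a.e. By Theorem \ref{t2}, $R$ is therefore the
continuous extension of $\frac{d}{dx}\Delta_\lambda^{-1/2}$ to $L^2(d\mu)$, a space which
contains all the test functions used in (A)--(C).

\section{The Poisson maximal operator and square function}\label{sec:poisson}

\subsection*{Proof of Theorem \ref{t1} for $P_*$ and $g_P$}
For $P_*$ take $D=\mathrm{Id}$ and $N(F)=\sup|SF|$. For $g_P$ take $D=t\partial_t$ and
$N(F)=2\|SF\|_{L^2(dt/t)}$. In both cases put $N(F)=\infty$ unless $S|F|$ is finite
everywhere. The function $SF$ is an average of dilates of $F(t^2)$ with respect to a
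probability measure, so both seminorms are admissible, by Minkowski's inequality.

For fixed $f$ and $x$, the estimate \eqref{far} and the pointwise bounds in the proof of
Lemma \ref{kernel}(b), rescaled, give
$$
\int_0^\infty|DW_t(x,y)|\,|f(y)|\,d\mu(y)\le C_{f,x}\,(1+t^{-1/2}).
$$
So for $F(t)=W_tf(x)$ the integral $SF$ converges absolutely and can be differentiated
under the integral sign, with the result $t\partial_tSF=2S(t\partial_tF)$. The same is true
for $F(t)=G_t*\phi(x)$ and for $F=\gamma_d$. Hence $T$ is $P_*$ or $g_P$, the operator
$\mathcal T$ is its classical counterpart, and (i) is part of (Cl).

The function $S\gamma_d$ is positive and tends to $0$ at infinity, so it is not constant.
Together with \eqref{three} this gives (ii), and Proposition \ref{main} applies. Finally,
$P_*f\le W_*f$ gives the bound on $L^\infty$.
\qed

\end{document}
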